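\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,colonequals}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Complete mappings given by forms of any degree]{Determination of the complete mappings of $\F_{q^2}$ of the form $\sum_{i=0}^n a_iX^{iq+n-i}$ for large $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, and let $q\ge5(n+1)^6$ be a power of any prime $p$. We classify the complete mappings of $\F_{q^2}$ of the form $\sum_{i=0}^n a_iX^{iq+n-i}$, with no restriction on the coefficients. They fall into three explicit families, and exist only when $n$ is $3$, $5$, or a power of $p$. For large $q$, this extends to every $n$ the classification for $n=3$ due to Ding, Xiong and Zieve. A lower bound on $q$ is necessary, since the classification fails for infinitely many pairs $(n,q)$ with $q=(n-2)^2$.
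\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f(X)$ over a finite field is a \emph{complete mapping} of that field if both $f(X)$ and $f(X)+X$ act bijectively on it. The notion goes back to Mann's construction of orthogonal Latin squares \cite{Mann}, and its systematic study over finite fields began with Niederreiter and Robinson \cite{NR}.

We study complete mappings of $\F_{q^2}$ among the polynomials
\[
f(X)=\sum_{i=0}^n a_iX^{iq+n-i}\qquad(a_i\in\F_{q^2}),
\]
which we call \emph{$q$-forms of degree $n$}. These are the polynomials $X^nB(X^{q-1})$ with $\deg(B)\le n$. The complete mappings among the $q$-forms of degree $3$ were described for even $q$ by Chan et al.\ \cite{CDLXXZ}, and classified for all $q$ by Ding, Xiong and Zieve \cite[Thm.~1.1]{DXZ}. For even $q$ and $n=2^k+1$ with $2<2^k<q$, Li and Xiong \cite{LX} showed that there are none whose nonzero coefficients are among $a_0,a_1,a_{n-1},a_n$. These proofs start from a list of normal forms for the permutations in the family. No such list is known for general $n$, since it would amount to a classification of permutation rational functions.

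Here we treat all $q$-forms of all degrees, in every characteristic, when $q$ is large in terms of the degree. As in \cite{DXZ}, two self-maps of $\F_q$-vector spaces are \emph{$\F_q$-linearly conjugate} if some $\F_q$-linear isomorphism transforms one into the other.

\begin{thm}\label{main}
Let $n\ge2$, and let $q\ge5(n+1)^6$ be a power of a prime $p$. A $q$-form $f(X)$ of degree $n$ is a complete mapping of\/ $\F_{q^2}$ precisely in the following cases:
\renewcommand{\theenumi}{\thethm.\arabic{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item\label{norm} $f(X)$ is\/ $\F_q$-linearly conjugate to $\gamma X^{1+(q+1)(n-1)/2}$ for some $\gamma\in\F_{q^2}^*$ with $(\gamma^q+\gamma)^2=n\gamma^{q+1}$, where either $n\in\{3,5\}$, or $p$ is odd and $n$ is a power of $p$;
\item\label{add} $n$ is a power of $p$ and $f(X)=aX^{nq}+bX^n$, where $a^{q+1}\ne b^{q+1}$ and $aX^{nq-1}+bX^{n-1}+1$ has no roots in\/ $\F_{q^2}$;
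\item\label{rad} $n$ is a power of $p$ and $f(X)=-cXH(X)^d$, where $d\mid n-1$, the element $c\in\F_q$ is not a $d$-th power in\/ $\F_q$, and $H(X)$ is a $q$-form of degree $(n-1)/d$ with $H(\F_{q^2}^*)\subseteq\F_q^*$.
\end{enumerate}
\end{thm}

\begin{rmk}
The monomials in \eqref{norm} are known: see \cite[Cors.~3.4 and 3.6]{Z} and the references there for $n\in\{3,5\}$, and \cite{WLHZ} for powers of $p$. The new assertion is that the list is exhaustive. For $n=3$ the family \eqref{rad} is empty, since an $\F_q$-linear map $\F_{q^2}\to\F_q$ has nonzero kernel, and we recover the list in \cite{DXZ}. The results of \cite{DXZ,LX} also cover small $q$, which our argument does not.
\end{rmk}

One consequence is an analogue, for $q$-forms, of the Chowla--Zassenhaus conjecture proved by Cohen \cite{Cohen}.

\begin{cor}\label{tame}
With $n$ and $q$ as in Theorem~\emph{\ref{main}}, suppose that $n$ is not a power of $p$. Then some $q$-form of degree $n$ is a complete mapping of\/ $\F_{q^2}$ if and only if either $n=3$ and $q\equiv2\pmod3$, or $n=5$ and $q\equiv\pm2\pmod5$.
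\end{cor}

It is convenient to work in coordinates. If $\theta_1,\theta_2$ is an $\F_q$-basis of $\F_{q^2}$, then the substitution $X=\theta_1z_1+\theta_2z_2$, $X^q=\theta_1^qz_1+\theta_2^qz_2$ is invertible. Writing $f=\theta_1F_1+\theta_2F_2$ therefore identifies the $q$-forms $f$ of degree $n$ with the pairs $F=(F_1,F_2)$ of forms of degree $n$ in $\F_q[z_1,z_2]$. We use this identification throughout, and write $K$ for an algebraic closure of $\F_q$.

\begin{rmk}
The hypothesis on $q$ cannot be removed. Let $r\ge5$ be a prime power with $r\not\equiv1\pmod3$, and put $q\colonequals r^2$ and $n\colonequals r+2$. By \cite[Cor.~3.4]{Z}, some $\gamma X^n$ is a complete mapping of $\F_q$. Hence $(\gamma z_1^n,\gamma z_2^n)$ is a complete mapping of $\F_q^2$, although $n>5$ and $n$ is not a power of $p$. Since $q=(n-2)^2$, the exponent $6$ in Theorem~\ref{main} cannot be replaced by any number less than $2$. We do not know the best exponent.
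\end{rmk}

We deduce Theorem~\ref{main} from a geometric result, which uses the following terminology.

\begin{defn}
A pair $F$ of forms of degree $n$ over $\F_q$ is
\begin{itemize}
\item \emph{radial} if $F=(hz_1,hz_2)$ for some form $h$;
\item \emph{triangular} if $L\circ F=cL^n$ for some nonzero linear form $L$ over $K$ and some $c\in K$;
\item \emph{of norm type} if $n$ is odd and $F$ is $\F_q$-linearly conjugate to $\gamma X^{1+(q+1)(n-1)/2}$ for some $\gamma\in\F_{q^2}\setminus\F_q$.
\end{itemize}
\end{defn}

Let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ be coordinates on $\bA^4_K$, let $\Delta$ be the plane $u=v$, and put
\[
E(u,v)\colonequals\det\bigl(F(u)-F(v),\,u-v\bigr).
\]
If $F$ is not radial then $E(z,0)=E(0,z)=\det(F(z),z)$ is nonzero, so $E=0$ defines a hypersurface $S$, which we give its reduced structure. There is a unique regular function $t$ on $S\setminus\Delta$ such that
\[
F(u)-F(v)=t\cdot(u-v).
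\]
Thus $F+\id$ permutes $\F_q^2$ if and only if $t$ omits the value $-1$ on $\F_q$-points. Hypersurfaces of this shape were used in \cite{BDG} to study ovoids of the Klein quadric.

\begin{thm}\label{geom}
Suppose $q>n\ge2$, and let $F$ be a pair of forms of degree $n$ over\/ $\F_q$ which permutes\/ $\F_q^2$. If $F$ is not radial, triangular, or of norm type, then $S$ is irreducible, and there is no prime $\ell\ne p$ dividing $n-1$ for which $t$ is an $\ell$-th power in $K(S)$.
\end{thm}

The main idea is to degenerate $S$ at the fixed points of the self-map $F_1/F_2$ of $\bP^1$. This works even when that map is inseparable or wildly ramified, and it requires no computer calculations.

Section~2 handles radial maps and maps of norm type. In Section~3 we show that completeness forces $t$ to be a power, and we settle the triangular case. The two assertions of Theorem~\ref{geom} occupy Sections~4 and~5, and Section~6 derives Theorem~\ref{main} and Corollary~\ref{tame}.

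\section{Bijections induced by radial maps and maps of norm type}

For these two classes the problem reduces to one variable. Recall that the Dickson polynomial $D_\ell(X,\alpha)=X^\ell-\ell\alpha X^{\ell-2}+\cdots$ equals $X^\ell$ when $\alpha=0$, and that for $\alpha\in\F_q^*$ it permutes $\F_q$ if and only if $\gcd(\ell,q^2-1)=1$. The first part of the next lemma is from \cite{vzG}. The second is the classification of exceptional polynomials of degree prime to $p$, for which see \cite{Muller,Z-exc}.

\begin{lemma}\label{exc}
Let $\theta(X)\in\F_q[X]$ have degree $n\ge2$ and nonzero derivative, where $q\ge n^4$. If $\theta(X)$ permutes\/ $\F_q$ then:
\begin{itemize}
\item up to scalars, $X-Y$ is the only absolutely irreducible factor of $\theta(X)-\theta(Y)$ in\/ $\F_q[X,Y]$;
\item if $p\nmid n$ then $\theta(X)$ is a composition of degree-one polynomials and prime-degree Dickson polynomials over\/ $\F_q$.
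\end{itemize}
\end{lemma}

\begin{lemma}\label{form}
If a nonconstant form $H\in K[X,Y]$ is not a proper power, then $H-1$ is irreducible.
\end{lemma}

\begin{proof}
Put $\delta\colonequals\deg(H)$. A nontrivial factorization of $H-1$ yields one of $H(\lambda,1)Y^\delta-1$ in $K(\lambda)[Y]$. By Capelli's theorem, $H(\lambda,1)$ is then an $\ell$-th power for some prime $\ell\mid\delta$, and hence so is $H$.
\end{proof}

The following fact is well known; cf.\ \cite{NR,Turnwald}.

\begin{lemma}\label{binom}
Suppose $n\ge2$, $q\ge n^4$ and $c\in\F_q^*$. If $cX^n+X$ permutes\/ $\F_q$ then $n$ is a power of $p$.
\end{lemma}

\begin{proof}
Otherwise the form $H\colonequals-c(X^n-Y^n)/(X-Y)$, of degree $n-1$, has a linear factor whose multiplicity divides $n$. So $H$ is not a proper power, and $H-1$ is absolutely irreducible. This contradicts Lemma~\ref{exc}.
\end{proof}

\begin{prop}\label{radial}
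Suppose $n\ge2$ and $q\ge n^4$. The radial complete mappings of degree $n$ are exactly the maps in \eqref{rad}.
\end{prop}

\begin{proof}
Write $F(z)=h(z)z$. For nonzero $z\in\F_q^2$, the map $F$ acts on the line $\F_qz$ as $h(z)X^n$. By Lemma~\ref{binom}, completeness forces $n$ to be a power of $p$. For such $n$, both $F$ and $F+\id$ are additive on each such line. Hence $F$ is complete if and only if $h$ omits the values $0$ and $-1$ on $\F_q^2\setminus\{0\}$. This condition holds in \eqref{rad}.

Conversely, assume the condition, and write $h=-cH^d$ with $c\in\F_q^*$, $H\in\F_q[z_1,z_2]$ and $d$ maximal. Since $\F_q$ is perfect, $H$ is not a proper power over $K$. Suppose $c=c_0^d$ with $c_0\in\F_q$. The curve $c_0H=1$ is absolutely irreducible by Lemma~\ref{form}, has degree less than $n$, and has no $\F_q$-points at infinity. By Weil's bound it has an affine $\F_q$-point, at which $h=-1$. This contradiction shows that \eqref{rad} holds.
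\end{proof}

\begin{prop}\label{normtype}
Suppose $n=2j+1\ge3$, $q\ge n^4$ and $\gamma\in\F_{q^2}\setminus\F_q$. Then $f(X)\colonequals\gamma X^{1+j(q+1)}$ is a complete mapping of\/ $\F_{q^2}$ if and only if $n$ and $\gamma$ are as in \eqref{norm}.
\end{prop}

\begin{proof}
Put $a\colonequals\gamma^q+\gamma$ and $b\colonequals\gamma^{q+1}$, so that $a^2\ne4b$. By \cite[Thm.~1.1]{Z}, a polynomial $XB(X^{q+1})$ permutes $\F_{q^2}$ if and only if $x\mapsto xB(x)^{q+1}$ permutes $\F_q$. Thus $f(X)$ is complete if and only if $\gcd(n,q-1)=1$ and
\[
\theta(X)\colonequals bX^n+aX^{j+1}+X
\]
permutes $\F_q$.

Suppose $\theta(X)$ permutes $\F_q$. If $a=0$ then $n$ is a power of $p$ by Lemma~\ref{binom}, and $a^2=nb$. So assume $a\ne0$.

We first rule out $p\mid n$. In that case $p\nmid2j$, and $\theta'(X)=aX^j/2+1$ has $j$ simple roots $\xi$. The values $\theta(\xi)=\xi(4b-a^2)/a^2$ are distinct, so the Galois group $M$ of $\theta(X)-T$ over $K(T)$ contains a transposition. Call two roots of $\theta(X)-T$ equivalent if they are equal or are interchanged by a transposition in $M$. Then $M$ permutes the equivalence classes transitively and contains the symmetric group of each class. Hence the ordered pairs of distinct equivalent roots form one $M$-orbit. This orbit is preserved by the Galois group over $\F_q(T)$, which normalizes $M$. It therefore yields an absolutely irreducible factor of $\theta(X)-\theta(Y)$ over $\F_q$ other than $X-Y$, contrary to Lemma~\ref{exc}.

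Thus $p\nmid n$, and we compare coefficients as in \cite{Cohen}. By Lemma~\ref{exc} we have $\theta(X)=A(D_\ell(X+\beta,\alpha))$ for some $A\in\F_q[X]$, some prime $\ell\ge3$, and some $\alpha,\beta\in\F_q$. So $\theta(X)/b$ agrees with $(X+\beta)^n-n\alpha(X+\beta)^{n-2}$ in degrees at least $n-2$. If $j\ge2$ this gives $\beta=0$. If $j\ge3$ it also gives $\alpha=0$, which is impossible because $\theta(X)\notin\F_q[X^\ell]$. Hence $n\in\{3,5\}$. If $n=3$ then $\alpha=0$, since $D_3(X,\alpha)$ permutes $\F_q$. Therefore
\begin{equation}\label{shape}
\theta(X)=b\bigl((X+\beta)^3-\beta^3\bigr)\quad\text{or}\quad\theta(X)=b(X^5-5\alpha X^3+5\alpha^2X),
\end{equation}
and in both cases $a^2=nb$.

Conversely, let $n$ and $\gamma$ be as in \eqref{norm}. If $n$ is a power of $p$ then $\gamma^q=-\gamma$, so $\gamma^2$ is a nonsquare in $\F_q$. The additive polynomial $\theta(X)=X-\gamma^2X^n$ then has no roots in $\F_q^*$, and $f(X)$ is complete. Otherwise $n\in\{3,5\}$ and $p\ne n$. Then $\zeta\colonequals\gamma^{q-1}$ is a root of $X^2-(n-2)X+1$, so $\zeta\ne\pm1$. Since $\zeta^{q+1}=1$, we get $\zeta\notin\F_q$. The roots of this quadratic are the elements $-\omega$ if $n=3$, and $2+\omega+\omega^{-1}$ if $n=5$, where $\omega$ runs over the primitive $n$-th roots of unity. They lie outside $\F_q$ exactly when
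\begin{equation}\label{cong}
n=3\text{ and }q\equiv2\ (\mathrm{mod}\ 3),\quad\text{or}\quad n=5\text{ and }q\equiv\pm2\ (\mathrm{mod}\ 5).
\end{equation}
Thus $\gcd(n,q-1)=1$. Moreover \eqref{shape} holds with $\beta=a/(3b)$ or $\alpha=-a/(5b)$, so $\theta(X)$ permutes $\F_q$.
\end{proof}

\section{Bijections induced by pairs of binary forms}

Throughout this section we assume $n\ge2$ and $q\ge5(n+1)^6$. Write $b_i(V)$ for the $i$-th compactly supported \'etale Betti number of a variety $V$ over $K$. We need the following bound of Wan and Zhang \cite[\S1.2]{WZ}.

\begin{lemma}\label{betti}
If $V\subseteq\bA^N_K$ has dimension $N-r$ and is defined by $r$ polynomials of degree at most $n$, then $\sum_ib_i(V)\le\binom{N-1}{r-1}(n+1)^N$.
\end{lemma}

For a dominant morphism $G\colon\bA^2\to\bA^2$, let $W_G\subset\bA^4_K$ be the scheme defined by $G(u)=G(v)$. All fibers of $G$ have dimension at most $1$, and only finitely many have dimension $1$. Hence $W_G$ is a complete intersection of pure dimension $2$.

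\begin{lemma}\label{count}
Suppose $G$ is dominant, is given by polynomials over\/ $\F_q$ of degree at most $n$, and permutes\/ $\F_q^2$. Then $\Delta$ is the only irreducible component of $W_G$ defined over\/ $\F_q$.
\end{lemma}

\begin{proof}
Write $W\colonequals W_G$. Since $W$ is a complete intersection surface, Deligne's weak Lefschetz theorem \cite[Appendix]{Katz} (see also \cite{WZ}) shows that the Gysin map $H^1_c(W\cap\Pi)(-1)\to H^3_c(W)$ is surjective for a general hyperplane $\Pi$ over $K$. So Lemma~\ref{betti} gives $b_3(W)\le2(n+1)^3$ and $\sum_ib_i(W)\le3(n+1)^4$.

Let $\nu$ be the number of components defined over $\F_q$. Frobenius has trace $\nu q^2$ on $H^4_c(W)$, and its eigenvalues on $H^i_c(W)$ have absolute value at most $q^{i/2}$ \cite{Deligne}. Since $W$ has exactly $q^2$ points over $\F_q$, the trace formula yields
\[
\nu-1\le\frac{2(n+1)^3}{\sqrt q}+\frac{3(n+1)^4}{q}\le\frac2{\sqrt5}+\frac1{15}<1.\qedhere
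\]
\end{proof}

If a pair of forms $F$ permutes $\F_q^2$ then $F_1/F_2$ is nonconstant, so $F$ is dominant. The map $F+\id$ is also dominant, since its Jacobian determinant at the origin is $1$.

\begin{prop}\label{kummer}
Let $F$ be a non-radial complete mapping of degree $n$, and let $Z$ be an irreducible component of $S$ defined over\/ $\F_q$. Then $t$ is an $\ell$-th power in $K(Z)$ for some prime $\ell\ne p$ dividing $n-1$.
\end{prop}

\begin{proof}
The variety $Z$ is a cone of dimension $3$, and $t$ is homogeneous of degree $n-1$. Also $t$ is nonzero on $Z$, because $\dim W_F=2$. Let $Z_1$ be the locus $t=-1$ in $Z\setminus\Delta$. The map $(\mu,P)\mapsto(\mu,\mu P)$ identifies $K^*\times Z_1$ with
\[
\{(\mu,P)\in K^*\times(Z\setminus\Delta):\mu^{n-1}=-t(P)\},
\]
which is a finite flat cover of a dense open subset of $Z$. If the conclusion fails then this cover is irreducible, by Kummer theory and the fact that extracting $p$-th roots does not change the underlying topological space. The closure of $Z_1$ is then a component of $W_{F+\id}$ which is defined over $\F_q$ and differs from $\Delta$. This contradicts Lemma~\ref{count}.
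\end{proof}

\begin{prop}\label{triangular}
Every non-radial triangular complete mapping of degree $n$ satisfies \eqref{add}.
\end{prop}

\begin{proof}
It suffices to show that $n$ is a power of $p$ and $F_1,F_2\in Kz_1^n+Kz_2^n$. Indeed, then $f(X)=aX^{nq}+bX^n$, and the conditions in \eqref{add} say that the additive maps $f(X)$ and $f(X)+X$ are injective. Write $L\circ F=cL^n$. Here $c\ne0$, since $F$ is dominant.

Suppose first that $L$ is proportional to a form over $\F_q$. After conjugating we have $F_2=cz_2^n$. Then $cX^n+X$ permutes $\F_q$, so $n$ is a power of $p$ by Lemma~\ref{binom}. The polynomial $A(X)\colonequals F_1(X,1)$ has degree $n$ because $F(1,0)\ne0$. Write $A=A_0^s$, where $s$ is a power of $p$ and $A_0'\ne0$. The hyperplane $u_2=v_2$ is a component of $S$, and on it
\[
t=u_2^{n-1}\,\frac{(A_0(X)-A_0(Y))^s}{X-Y},\qquad\text{where }X=u_1/u_2\text{ and }Y=v_1/u_2.
\]
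Since $A_0(X)-A_0(Y)$ is squarefree, Proposition~\ref{kummer} shows that $X-Y$ is its only irreducible factor. Thus $\deg(A_0)=1$ and $s=n$, as required.

Now suppose that $L$ is not proportional to the form $L'$ obtained by raising its coefficients to the $q$-th power. Since $L'\circ F=c^qL'^n$, the span of $F_1,F_2$ over $K$ equals that of $L^n,L'^n$. If $n$ is a power of $p$ then we are done. If not, the only $n$-th powers of linear forms in this span are the multiples of $L^n$ and of $L'^n$. Frobenius therefore interchanges $KL$ and $KL'$, so we may scale $L$ to have coefficients in $\F_{q^2}$. Then $L\colon\F_q^2\to\F_{q^2}$ is an isomorphism which conjugates $F$ to $cX^n$. This contradicts Lemma~\ref{binom} over $\F_{q^2}$.
\end{proof}

\section{Irreducibility of $S$}

In this section and the next, $q>n\ge2$, and $F$ is a pair of forms of degree $n$ which permutes $\F_q^2$ and is neither radial nor triangular.

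Write $F=(hP,hQ)$ with $h,P,Q$ forms over $\F_q$ and $P,Q$ coprime. Let $g\colonequals P/Q$, viewed as a self-map of $\bP^1$ of degree $m$. Since $F$ is bijective, $h$ has no zeros in $\bP^1(\F_q)$ and $g$ permutes $\bP^1(\F_q)$. Since $F$ is not radial, $g$ is not the identity, so it has at most $m+1<q+1$ fixed points. After conjugating by $\GL_2(\F_q)$, we may thus assume that
\begin{equation}\label{infty}
g(\infty)\text{ is not a fixed point of }g.
\end{equation}
We dehomogenize by writing $F_i(X)$ for $F_i(X,1)$, and likewise for $h,P,Q$. Then $F_2(X)$ has degree $n$, and all zeros of $h$ and all fixed points of $g$ lie in $K$. If $\alpha$ is a zero of $h$ of multiplicity $e$, then $\alpha^q$ is a different zero with the same multiplicity, so
\begin{equation}\label{half}
2e\le n-m<n.
\end{equation}
Finally, write $g(X)=g_0(X)^s$, where $s\ge1$ is a power of $p$ and $g_0\in\F_q(X)$ is separable of degree $m_0$.

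\begin{lemma}\label{recognize}
If $m=1$ and $g$ fixes every zero of $h$, then $F$ is of norm type.
\end{lemma}

\begin{proof}
Here $h$ is nonconstant and $g$ has at most two fixed points. So the zeros of $h$ are $\alpha$ and $\alpha^q$ for some $\alpha\in\F_{q^2}\setminus\F_q$, each with multiplicity $(n-1)/2$. The form $P-\alpha Q$ is a multiple of $L\colonequals z_1-\alpha z_2$. Hence $L\colon\F_q^2\to\F_{q^2}$ conjugates $F$ to some $\gamma X^{1+(q+1)(n-1)/2}$, and $\gamma\notin\F_q$ since $F$ is not radial.
\end{proof}

Let $x$ and $w$ be independent indeterminates, and define
\[
c\colonequals\frac{F_1(x)-wF_2(x)}{(x-w)^n},\qquad
\Psi(Y)\colonequals F_1(Y)-wF_2(Y)-c\,(Y-w)^n.
\]
By a \emph{factor} of $\Psi$ we mean, unless stated otherwise, a monic irreducible divisor in $K(x,w)[Y]$. One factor is $Y-x$, and we call the others \emph{nontrivial}.

\begin{lemma}\label{coords}
The irreducible components of $S$ correspond bijectively to the nontrivial factors of $\Psi$. If $y$ is a root of such a factor, then the corresponding component has function field $K(x,w,y)(\lambda)$ with $\lambda$ transcendental, and $t=\lambda^{n-1}\tau$ where
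\begin{align}
\tau&\colonequals\frac{F_2(x)(x-w)^{-n}-F_2(y)(y-w)^{-n}}{(x-w)^{-1}-(y-w)^{-1}}\label{tau1}\\
&=c\cdot\frac{g(x)-g(y)}{x-y}\cdot\frac{x-w}{g(x)-w}\cdot\frac{y-w}{g(y)-w}.\label{tau2}
\end{align}
\end{lemma}

\begin{proof}
None of $u_2$, $v_2$, $\det(u,v)$ divides $E$, since $E(z,0)=E(0,z)\ne0$. Nor does $u_2-v_2$, since otherwise $F_2\in Kz_2^n$. So every component of $S$ meets the open set where these four irreducible polynomials are nonzero. The formulas
\[
u=\frac{\lambda}{x-w}\,(x,1),\qquad v=\frac{\lambda}{y-w}\,(y,1)
\]
identify this open set with $\{(x,y,w,\lambda):\lambda(x-y)(x-w)(y-w)\ne0\}$. We have $u-v=(u_2-v_2)(w,1)$, so in these coordinates $S$ is defined by the polynomial $R\colonequals(x-w)^n\Psi(y)$.

Since $g$ is not the identity, $y-w$ does not divide $R$. Suppose $R$ has an irreducible divisor in $K[x,w]$ other than $x-w$, and evaluate $R$ at a zero $(x_0,w_0)$ of this divisor with $x_0\ne w_0$. We find that $F_1(Y)-w_0F_2(Y)\in K\cdot(Y-w_0)^n$, so $F$ is triangular, a contradiction. The bijection now follows from Gauss's lemma.

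The identity $t=(F_2(u)-F_2(v))/(u_2-v_2)$ gives \eqref{tau1}. Then \eqref{tau2} follows from $F_2(x)(x-w)^{-n}=c/(g(x)-w)$ and the same identity with $y$ in place of $x$.
\end{proof}

Let $\cO\subset K(x,w)$ be the localization of $K(x)[w]$ at the prime $w-g(x)$. This is a discrete valuation ring with uniformizer $c$ and residue field $K(x)$, and we denote reduction by a bar. If $b$ is the leading coefficient of $F_2$, then that of $\Psi$ is $b(g(\infty)-w)-c$, which is a unit. So every factor $\Phi$ lies in $\cO[Y]$, and $\overline\Phi$ divides
\[
\overline\Psi=h(Y)\bigl(P(Y)-g(x)Q(Y)\bigr).
\]
The roots of $\overline\Psi$ are of three kinds:
\begin{itemize}
\item the zeros of $h$;
\item the root $x$, which has multiplicity $s$;
\item the $m_0-1$ other solutions of $g_0(Y)=g_0(x)$, which we call \emph{moving roots}.
\end{itemize}

\begin{lemma}\label{other}
If $\Phi$ is a nontrivial factor of $\Psi$, then $\overline\Phi$ has a root other than $x$.
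\end{lemma}

\begin{proof}
Suppose $\overline\Phi=(Y-x)^d$. Put $\xi\colonequals1/(x-w)$ and
\[
\varphi(T)\colonequals T^n\bigl(F_1(w+1/T)-wF_2(w+1/T)\bigr)\in K(w)[T].
\]
Then $\deg(\varphi)=n$ and $T^n\Psi(w+1/T)=\varphi(T)-\varphi(\xi)$. By Gauss's lemma, the monic divisor $T^d\Phi(w+1/T)/\Phi(w)$ of this polynomial equals $\Theta(\xi,T)$ for some divisor $\Theta(U,T)$ of $\varphi(T)-\varphi(U)$ in $K(w)[U,T]$.

Reduction embeds $K(w)$ in $K(x)$, and sends $\xi$ to a root $\xi_0$ of $\overline\varphi$ of multiplicity $s$. Thus $\Theta_0\colonequals\overline\Theta(\xi_0+U,\xi_0+T)$ divides $\overline\varphi(\xi_0+T)-\overline\varphi(\xi_0+U)$. It follows that the highest homogeneous part of $\Theta_0$ divides $T^n-U^n$, and the lowest divides $T^s-U^s=(T-U)^s$. In particular, neither part vanishes at $U=0$. Our supposition says that $\Theta_0(0,T)=T^d$, so both parts have degree $d$, and $\Theta_0=(T-U)^d$. Hence $\Theta=(T-U)^d$ and $\Phi=(Y-x)^d$, a contradiction.
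\end{proof}

Let $\alpha$ be a fixed point of $g$. The coefficients of $\overline\Psi$ are regular at $x=\alpha$, and by \eqref{infty} the leading one does not vanish there. So for each factor $\Phi$ we may substitute $x=\alpha$ in $\overline\Phi$. We say that $\Phi$ \emph{escapes at $\alpha$} if the resulting polynomial in $K[Y]$ has a root other than $\alpha$. The next lemma is the key step.

\begin{lemma}\label{key}
At each fixed point $\alpha$ of $g$, at most one factor of $\Psi$ escapes.
\end{lemma}

\begin{proof}
Let $e\ge0$ be the multiplicity of $\alpha$ as a zero of $h$. By \eqref{half} and $n\ge2$, we have $e\le n-2$. Conjugating $F$ by $(z_1-\alpha z_2,z_2)$ merely translates $x,w,Y$, so we may assume $\alpha=0$. Then $Q(0)\ne0$, so that $g(x)/x\in K[[x]]$ and $x^{n-1}/F_2(x)\in xK[[x]]$.

Let $C$ be an indeterminate, and let $A$ be the regular local ring $K[C]_{(C)}[[x]]$. By $x$-adic iteration there is an element $\omega\in A$ with
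\[
\omega=\frac{g(x)}x-C\,\frac{x^{n-1}}{F_2(x)}\,(1-\omega)^n.
\]
Then $x\omega\equiv g(x)\pmod C$, so $\omega\ne1$, and
\[
C=\frac{F_1(x)-x\omega F_2(x)}{(x-x\omega)^n}.
\]
In particular, $x$ and $x\omega$ are algebraically independent over $K$. Hence $w\mapsto x\omega$ embeds $K(x,w)$ in the fraction field of $A$ and sends $c$ to $C$. Under this embedding, reduction modulo $C$ induces the reduction map of $\cO$.

Now $\Psi\in A[Y]$ has unit leading coefficient, by \eqref{infty}. Since $A$ is integrally closed, every factor $\Phi$ lies in $A[Y]$. Its image modulo $(C,x)$ is the result of substituting $x=0$ in $\overline\Phi$. On the other hand, if $r$ is the order of $F_1$ at $0$ then
\[
\Psi\equiv Y^r\bigl(Y^{-r}F_1(Y)-CY^{n-r}\bigr)\pmod x.
\]
The polynomial in parentheses has degree one in $C$, with coprime coefficients in $K[Y]$, so it is irreducible or a unit in $K(C)[Y]$. Therefore all factors of $\Psi$ but at most one are congruent to powers of $Y$ modulo $x$, and these factors do not escape.
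\end{proof}

For a fixed point $\alpha$ of $g$, let $\delta_\alpha$ be the ramification index of $g_0$ at $\alpha$. Extend the specialization $x\mapsto\alpha$ to a place of the algebraic closure of $K(x)$. The solutions of $g_0(Y)=g_0(x)$ specialize to those of $g_0(Y)=g_0(\alpha)$, counted with multiplicity. So exactly $\delta_\alpha-1$ moving roots specialize to $\alpha$.

\begin{lemma}\label{moving}
Choose a fixed point $\alpha$ of $g$ with $\delta_\alpha$ minimal. If $\Phi$ is a factor of $\Psi$ such that $\overline\Phi$ has a moving root, then $\Phi$ escapes at $\alpha$.
\end{lemma}

\begin{proof}
This is clear if $\delta_\alpha=1$. Otherwise $g'$ vanishes at every fixed point, so $g$ has $m+1$ distinct fixed points $\beta$. The Riemann--Hurwitz formula gives
\[
sm_0+1\le\sum_\beta(\delta_\beta-1)\le2m_0-2.
\]
Thus $s=1$ and $m\ge3$, and at least four fixed points have $\delta_\beta=2$. In particular $\delta_\alpha=2$.

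Suppose $\Phi$ does not escape at $\alpha$. Then $\overline\Phi$ has exactly one moving root $\sigma$. By Lemma~\ref{key}, the other $m-2$ moving roots are roots of $\overline\Phi_1$ for a single factor $\Phi_1\ne\Phi$. The root $\sigma$ is simple, and all other roots of $\overline\Phi$ lie in $K(x)$, so $\sigma\in K(x)$. As $g\circ\sigma=g$, it is a nonidentity automorphism of $\bP^1$ whose order divides $m$. Since $\sigma(\alpha)=\alpha$, its order also divides $\delta_\alpha=2$. Hence $m$ is even, so $m\ge4$.

Because $\sigma$ has at most two fixed points, $g$ has a fixed point $\beta$ with $\delta_\beta=2$ and $\sigma(\beta)\ne\beta$. Then $\Phi$ escapes at $\beta$. So does $\Phi_1$, since $\overline\Phi_1$ has $m-2\ge2$ moving roots. This contradicts Lemma~\ref{key}.
\end{proof}

\begin{prop}\label{irred}
If $S$ is reducible then $F$ is of norm type.
\end{prop}

\begin{proof}
By Lemma~\ref{coords}, $\Psi$ has at least two distinct nontrivial factors. Choose $\alpha$ as in Lemma~\ref{moving}. By Lemma~\ref{key}, some nontrivial factor $\Phi_1$ does not escape at $\alpha$. Lemmas~\ref{other} and~\ref{moving} show that $\alpha$ is a root of $\overline\Phi_1$, and is its only root other than $x$. Thus $h(\alpha)=0$, and $\Phi_1$ escapes at every fixed point other than $\alpha$.

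It follows that $\beta\colonequals\alpha^q$ is a fixed point with $\beta\ne\alpha$ and $\delta_\beta=\delta_\alpha$. Let $\Phi_2\ne\Phi_1$ be any nontrivial factor. It does not escape at $\beta$. As above, $\beta$ is therefore a root of $\overline\Phi_2$, and is its only root other than $x$.

Consequently $h$ has no zeros besides $\alpha$ and $\beta$, and there are no moving roots, so $m=s$. There is no third fixed point, since both $\Phi_1$ and $\Phi_2$ would escape there. If $s>1$ then $g'=0$, and $g$ has $s+1\ge3$ fixed points. Hence $m=1$, and Lemma~\ref{recognize} applies.
\end{proof}

\section{Powers in the function field of $S$}

We keep the notation of Section~4.

\begin{proof}[Proof of Theorem~\ref{geom}]
By Proposition~\ref{irred}, $S$ is irreducible. Suppose that $t$ is an $\ell$-th power in $K(S)$, where $\ell\ne p$ is a prime dividing $n-1$. This has two consequences:
\begin{itemize}
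\item[(a)] for every root $y\ne x$ of $\Psi$, in any extension of $K(x,w)$, the element $\tau$ is an $\ell$-th power in $K(x,w,y)$;
\item[(b)] if $\eta$ is the generic point of a component of $W_F$ other than $\Delta$, then $\ell$ divides the length of the local ring of $W_F$ at $\eta$.
\end{itemize}
Assertion (a) follows from Lemma~\ref{coords}. For (b), choose $i$ such that $u_i-v_i$ is a unit at $\eta$. Near $\eta$, the ideal of $W_F$ is generated by $E$ and $(F_i(u)-F_i(v))/(u_i-v_i)$, and the latter function restricts to $t$ on $S$. If $E$ is the $\mu$-th power of an irreducible polynomial, then the length in question is $\mu\cdot\ord_\eta(t)$. This is divisible by $\ell$, because the order function $\ord_\eta$ is a homomorphism $K(S)^*\to\mathbb{Z}$, even where $S$ is singular \cite[\S1.2]{Fulton}.

\smallskip
\emph{Step 1: $n$ is a power of $p$, and $m_0=1$.}
Put $M\colonequals K(z_1,z_2)$ and $M_0\colonequals K(F_1(z),F_2(z))$, and let $M_1$ be the separable closure of $M_0$ in $M$. Write $M_1\otimes_{M_0}M$ as a product of fields $N_i$. Then $M\otimes_{M_0}M$ is the product of the rings $M\otimes_{M_1}N_i$. Each of these is local and has dimension $[M:M_1]$ over $N_i$, so its length is a power of $p$ (possibly $1$). They are local rings of $W_F$ at generic points of distinct components. By (b) there is only one of them, so $M_1=M_0$.

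Thus a general fiber of $F$ is a single point. Since $F(\zeta z)=F(z)$ whenever $\zeta^n=1$, the integer $n$ is a power of $p$. Since $F$ maps $m_0$ distinct lines onto a general line through the origin, $m_0=1$. In particular, $g$ is injective on $\bP^1(K)$, and $P$ and $Q$ are $s$-th powers of linear forms.

\smallskip
\emph{Step 2: $h$ is a nonconstant $\ell$-th power in $K[X]$.}
If $h$ were constant then $s=n$, and $P-\alpha Q$ would be a multiple of $(z_1-\alpha z_2)^n$ for any fixed point $\alpha$ of $g$. This is impossible since $F$ is not triangular.

Let $\alpha$ be any zero of $h$, with multiplicity $e$. Let $\eta$ be the generic point of the plane $u_1=\alpha u_2$, $v_1=\alpha^qv_2$, which is a component of $W_F$. Since $g(\alpha)\ne g(\alpha^q)$, the vectors $(P(u),Q(u))$ and $(P(v),Q(v))$ are independent at $\eta$. So the ideal of $W_F$ at $\eta$ is $(h(u),h(v))$, and the local ring has length $e^2$. By (b), $\ell\mid e$.

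\smallskip
\emph{Step 3: $g$ fixes every zero of $h$, and $\ell\mid s-1$.}
With $\alpha$ and $e$ as above, Hensel's lemma gives a monic divisor of $\Psi$ over the completion of $\cO$ whose reduction is $(Y-\alpha)^e$. This divisor is Eisenstein in $Y-\alpha$, because $\Psi(\alpha)=-c(\alpha-w)^n$ is a uniformizer. So a root $y$ of it generates an extension with residue field $K(x)$, and $y$ reduces to $\alpha$. By \eqref{tau1}, $\tau$ reduces to
\[
(x-g(x))^{1-n}\,h(x)\,\frac{P(x)-\alpha Q(x)}{x-\alpha}.
\]
By (a) and Step~2, the last fraction is an $\ell$-th power in $K(x)$. Its order at $\alpha$ is $-1$ if $g(\alpha)\ne\alpha$, and is $s-1$ if $g(\alpha)=\alpha$. This proves both assertions. Since $F$ is not of norm type, Lemma~\ref{recognize} now gives $s>1$, whence $s\ge3$.

\smallskip
\emph{Step 4: $c$ is an $\ell$-th power in $K(x,w,y)$ for every root $y\ne x$ of $\Psi$.}
Write $\sim$ for equality modulo $\ell$-th powers in $K(x,w,y)^*$. The previous steps and the congruence $n\equiv1\pmod\ell$ give
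\[
\frac{g(x)-g(y)}{x-y}\sim\frac{(x-y)^{s-1}}{Q(x)Q(y)}\sim\frac1{Q(x)Q(y)}
\]
and
\[
c\sim Q(x)\,\frac{g(x)-w}{x-w}\sim Q(y)\,\frac{g(y)-w}{y-w}.
\]
Hence $\tau\sim c^{-1}$ by \eqref{tau2}, and the claim follows from (a).

\smallskip
\emph{Step 5: a contradiction.}
Translate a zero of $h$, of multiplicity $e$, to $0$. By Step~3, the lowest term of $F_2$ is $\kappa X^e$ for some $\kappa\in K^*$, while $F_1$ vanishes at $0$ to order $e+s\ge e+3$. Put $\rho\colonequals w/x^2$, and embed $K(x,w)$ in $\Lambda\colonequals K(\rho)((x))$. The lowest term of $c$ is $-\kappa\rho x^{e+2-n}$, so $c$ is not an $\ell$-th power in $\Lambda$. Moreover $x^{-e-2}\Psi(xY)$ has coefficients in $K(\rho)[[x]]$, and
\[
x^{-e-2}\Psi(xY)\equiv\kappa\rho\,Y^e(Y^{n-e}-1)\pmod x.
\]
By \eqref{half} we have $n/2<n-e<n$. As $n$ is a power of $p$, the integer $n-e$ is not. So $Y^{n-e}-1$ has a root $\zeta\ne1$, whose multiplicity is a power of $p$.

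By Hensel's lemma, $\Psi(xY)$ has a divisor over $\Lambda$ of $p$-power degree, all of whose roots reduce to $\zeta$. One of its irreducible divisors has degree prime to $\ell$. Hence $\Psi$ has a root $y\ne x$ with $\ell\nmid[\Lambda(y):\Lambda]$. By Step~4, $c$ is an $\ell$-th power in $\Lambda(y)$. Taking norms shows that $c$ is an $\ell$-th power in $\Lambda$, which is false.
\end{proof}

\section{Complete mappings}

\begin{proof}[Proof of Theorem~\ref{main}]
In \eqref{norm} we have $n\ne4$ in $\F_q$, so $\gamma\notin\F_q$. As conjugation preserves completeness, these maps are complete by Proposition~\ref{normtype}. In \eqref{add}, both $f(X)$ and $f(X)+X$ are additive with trivial kernel. The maps in \eqref{rad} are complete by Proposition~\ref{radial}.

Conversely, suppose $f(X)$ is complete, and let $F$ be the associated pair of forms. If $F$ is radial, triangular, or of norm type, then $f(X)$ is on the list by Propositions~\ref{radial}, \ref{triangular} and~\ref{normtype}. In any other case Theorem~\ref{geom} applies. Then $S$ is irreducible and defined over $\F_q$, but $t$ is not an $\ell$-th power in $K(S)$ for any prime $\ell\ne p$ dividing $n-1$. This contradicts Proposition~\ref{kummer}.
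\end{proof}

\begin{proof}[Proof of Corollary~\ref{tame}]
Only \eqref{norm} can occur, with $n\in\{3,5\}$ and $p\ne n$. We saw in the proof of Proposition~\ref{normtype} that this forces \eqref{cong}. Conversely, if \eqref{cong} holds then $X^2-(n-2)X+1$ is irreducible over $\F_q$. Its roots have norm $1$, so they have the form $\gamma^{q-1}$ with $\gamma\in\F_{q^2}^*$. Any such $\gamma$ satisfies $(\gamma^q+\gamma)^2=n\gamma^{q+1}$.
\end{proof}

\end{document}
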